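\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Fb}{\overline F}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A short proof of the spectral limit theorem for\\
self-normalized random matrices with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an $n\times n$ matrix of i.i.d.\ real or complex entries with a regularly
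varying tail of index $\alpha\in(0,2)$, and rescale its rows to unit length.
Heiny and Louvaris proved that the singular value distribution of each scalar
shift of this matrix has a universal limit, and that the eigenvalue distribution
has one too if the entries have a bounded density. We give a short, elementary
proof of their theorem. The singular value limit comes from deleting the small
entries and computing moments. Uniform integrability of the logarithm comes from
one bound on the expected number of small singular values, valid at all scales
and uniformly in the dimension and the shift. The proof uses no limiting
operator, no convex concentration and no separate treatment of the least
singular value. It also removes the hypothesis on the phases of the entries.
\end{abstract}

\section{Introduction}

When the entries of a large square matrix are i.i.d.\ with finite variance, its
rescaled eigenvalues fill a disk uniformly \cite{TV,BC}. For entries of tail
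index $\alpha\in(0,2)$, Bordenave, Caputo and Chafa\"i \cite{BCC} found a
different limit, with unbounded support. Heiny and Louvaris \cite{HL} recently
treated the matrix $Y_n$ that results from dividing each row of a heavy-tailed
matrix by its Euclidean length. Their main theorem \cite[Theorem~2.1]{HL} gives
universal limits for the singular values of $Y_n-zI$ and, under a bounded density
assumption, for the eigenvalues of $Y_n$. This paper contains a simpler proof of
all parts of that theorem.

The Gram matrix $Y_nY_n^*$ is a sample correlation matrix. For symmetrically
distributed entries its limiting spectrum was found by Heiny and Yao \cite{HY}
through moments, and it was later studied through resolvents in \cite{DHY}. The
characteristic polynomial of $Y_n$ is the subject of \cite{FHH}. The closest
relative of the theorem is the result of Bordenave, Caputo, Chafa\"i and Piras
\cite{BCCP} on heavy-tailed Markov matrices, whose rows are normalized in $\ell^1$.

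The proof in \cite{HL}, which is the only one we know, follows the plan of
\cite{BCC,BCCP}. For the singular values, it builds an unbounded operator on the
Poisson weighted infinite tree (PWIT), proves essential self-adjointness, imports
the local convergence theorem of \cite{BCC}, and removes the phases by unitary
conjugation. For the eigenvalues, it first bounds the least singular value. It
then bounds the intermediate ones by deleting rows and combining a fractional
negative-moment inequality with a distance estimate in high codimension. That
estimate rests on convex concentration, applied over a range of truncation levels.

We replace both halves. For the singular values, we delete the small entries of
each row and normalize what is left. This changes $Y_n$ little in the normalized
Frobenius norm. The new matrix is supported on a sparse Erd\H os--R\'enyi digraph
and has entries bounded by one, so a crude count of closed walks gives both the
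convergence of moments and Carleman's condition. Only trees contribute, and on a
tree the phases of the entries and of $z$ cancel. Moment computations of this
kind are familiar from \cite{Zak,BAG,Male}, and the picture of a heavy-tailed
matrix as a sparse graph already underlies \cite{BCC}.

For the eigenvalues, we prove that the expected proportion of singular values of
$Y_n-zI$ in $[0,t]$ is at most $Ct^\gamma$, with $C$ and $\gamma>0$ independent of
$n$, $z$ and $t$. We count singular values by the device of Erd\H os, Schlein and
Yau \cite{ESY}, which was used at the hard edge in \cite{CMS} and for symmetric
matrices with stable entries in \cite[Section~2]{BG}. The device needs a small
ball bound for projections of one row, and this is where the main saving occurs.
Because $\alpha<2$, the length of a row is comparable to its largest entry. It is
therefore enough to expose the coordinates one at a time, as in Odlyzko's bound
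\cite{Odl} on the probability that a random sign vector lies in a subspace. This
induction, Lemma~\ref{lem:distance}, takes the place of convex concentration.
Related small ball bounds, obtained by deeper methods, can be found in \cite{RV}.
The density enters once, through Archimedes' formula for the area of a spherical
zone. As in the earlier work, the last step is Girko's Hermitization \cite{Girko}.

The paper \cite{HL} also describes the limits through the PWIT, studies their
geometry, and treats the endpoints $\alpha=0$ and $\alpha=2$. Those results are not
part of the theorem considered here, and we do not reprove them.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm,
$\langle x,v\rangle=\sum_jx_j\overline{v_j}$, and $e_1,\dots,e_n$ for the standard
basis of $\C^n$. Subspaces are complex, even when the entries are real. Rows of
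matrices are viewed as column vectors, without conjugation. If $A$ is $n\times n$
with singular values $s_j(A)$ and eigenvalues $\lambda_j(A)$, then
\[
 \nu_A=\frac1n\sum_{j=1}^n\delta_{s_j(A)},\qquad
 \mu_A=\frac1n\sum_{j=1}^n\delta_{\lambda_j(A)}.
\]
The arrow $\Rightarrow$ stands for weak convergence and $d^2z$ for area measure.
The logarithmic potential of a probability measure $\mu$ on $\C$ is
$U_\mu(z)=\int\log|z-w|\,\mu(dw)$. When $\int\log^+|w|\,\mu(dw)<\infty$, it is
locally integrable and $\Delta U_\mu=2\pi\mu$ in the space $\mathcal D'(\C)$ of
distributions.

\section{The model and main results}

Let $X$ take values in $\K=\R$ or $\K=\C$, and suppose that
\begin{equation}\label{eq:tail}
 \Fb(t):=\Pp(|X|>t)=t^{-\alpha}L(t),\qquad
 0<\alpha<2,\quad L\text{ slowly varying}.
\end{equation}
Given independent copies $X_{ij}$ of $X$, the matrix $Y_n$ has entries
\[
 Y_{ij}=\frac{X_{ij}}{\bigl(\sum_{k=1}^n|X_{ik}|^2\bigr)^{1/2}},
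 \qquad 1\le i,j\le n.
\]
A row with vanishing denominator is replaced by a standard basis vector, chosen
uniformly and independently. Thus the rows of $Y_n$ are i.i.d.\ unit vectors. Some
statements need the further hypothesis that
\begin{equation}\label{eq:density}
 X\text{ has a bounded density with respect to Lebesgue measure on }\K.
\end{equation}

\subsection{The limit theorem}

\begin{theorem}[Limits of the singular values and eigenvalues]\label{thm:main}
Assume \eqref{eq:tail}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For each $z\in\C$ we have $\nu_{Y_n-zI}\Rightarrow\nu^{\SN}_{\alpha,z}$ in
probability, where $\nu^{\SN}_{\alpha,z}$ is a nonrandom probability measure on
$[0,\infty)$ determined by $\alpha$ and $|z|$.

\item Under \eqref{eq:density}, for each $z\in\C$ and $\varepsilon>0$, with the
convention $|\log0|=\infty$,
\[
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}
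 \Pp\left(\int_{[0,\delta]\cup[\delta^{-1},\infty)}
 |\log s|\,\nu_{Y_n-zI}(ds)>\varepsilon\right)=0.
\]

\item Under \eqref{eq:density}, we have $\mu_{Y_n}\Rightarrow\mu^{\SN}_\alpha$ in
probability, where $\mu^{\SN}_\alpha$ is a nonrandom probability measure on $\C$
determined by $\alpha$. The function
\[
 \Phi_\alpha(z)=\int\log s\,\nu^{\SN}_{\alpha,z}(ds)
\]
is finite at every $z$ and locally integrable. It equals the logarithmic potential
of $\mu^{\SN}_\alpha$ almost everywhere, and
$\mu^{\SN}_\alpha=\frac1{2\pi}\Delta\Phi_\alpha$ in $\mathcal D'(\C)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~2.1]{HL}, except that it is also assumed there that the
conditional law of $X/|X|$ given $|X|>t$ converges as $t\to\infty$. We have no need
for that assumption.

\subsection{A uniform bound on the small singular values}

Parts (ii) and (iii) will follow from part (i) and the next estimate.

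\begin{theorem}[Wegner-type estimate]\label{thm:wegner}
Assume \eqref{eq:tail} and \eqref{eq:density}. There are $\gamma>0$ and $C<\infty$,
depending only on the law of $X$, such that for all $n\ge3$, all deterministic
$B\in\C^{n\times n}$ and all $0<t\le1$,
\[
 \Ee\,\nu_{Y_n-B}([0,t])\le Ct^\gamma.
\]
\end{theorem}

The proof gives $\gamma=\alpha/168$, which we have not tried to improve.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:wegner}}

{\it Condition \eqref{eq:tail} is in force from now on, and $\beta=\alpha/2\in(0,1)$.
The letter $C$ denotes constants that depend only on the law of $X$. We let
$x=(X_1,\dots,X_n)$ be a vector of independent copies of $X$ and $y=x/\|x\|$ the
corresponding normalized row.}

\medskip
Section~\ref{sec:tools} lists the textbook facts that we quote, and
Section~\ref{sec:singular} proves Theorem~\ref{thm:main}(i).
Sections~\ref{sec:balls} and~\ref{sec:count}, which do not depend on
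Section~\ref{sec:singular}, prove Theorem~\ref{thm:wegner}.
Section~\ref{sec:herm} combines the two results.

\subsection{Classical inequalities and tail estimates}\label{sec:tools}

For $n\times n$ matrices $A,A'$, with singular values in decreasing order, the
Hoffman--Wielandt and rank inequalities \cite[Appendix~A]{BS} state that
\begin{equation}\label{eq:perturb}
 \sum_j|s_j(A)-s_j(A')|^2\le\|A-A'\|_F^2,\qquad
 \sup_{t\ge0}\bigl|(\nu_A-\nu_{A'})([0,t])\bigr|\le\frac{\rank(A-A')}n.
\end{equation}
The identity $\|Y_n\|_F^2=n$ and Schur's inequality
$\sum_j|\lambda_j(A)|^2\le\|A\|_F^2$ give
\begin{equation}\label{eq:second}
 \int s^2\,\nu_{Y_n-zI}(ds)\le(1+|z|)^2,\qquad \int|w|^2\,\mu_{Y_n}(dw)\le1.
\end{equation}
We use the method of moments in the following form \cite[Appendix~B]{BS}. If all
moments of a sequence of probability measures on $\R$ converge, and the limits
$m_k$ satisfy Carleman's condition $\sum_km_{2k}^{-1/(2k)}=\infty$, then the
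sequence converges weakly to the unique probability measure with moments $m_k$. We
also use the Efron--Stein inequality \cite[Corollary~3.2]{BLM}: a function of $n$
independent variables that changes by at most $c$ when one variable is changed has
variance at most $nc^2$.

By asymptotic inversion, Potter's bound and Karamata's theorem
\cite[Theorems~1.5.12, 1.5.6 and~1.5.11]{BGT}, there are $s_0\ge1$ with
$\Fb(s_0)\le1/2$ and a sequence $s_0\le a_n\to\infty$ such that
\begin{align}
 &n\Fb(ta_n)\longrightarrow t^{-\alpha} &&(t>0),\label{eq:scale}\\
 &\Fb(t)\le C(s/t)^\beta\,\Fb(s),\qquad \Fb(s)\le C\Fb(3s)
   &&(t\ge s\ge s_0),\label{eq:potter}\\
 &\Ee\bigl[|X|^2\mathbf 1_{\{|X|\le s\}}\bigr]\le Cs^2\Fb(s)
   &&(s\ge s_0).\label{eq:karamata}
\end{align}
For $R\ge s_0$, a union bound for the entries larger than $R$ and Markov's
inequality with \eqref{eq:karamata} for the others give
$\Pp(\|x\|>R)\le Cn\Fb(R)$. Using \eqref{eq:potter} with $s=s_0$ and with $s=a_n$, we
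obtain
\begin{equation}\label{eq:norm}
 \Pp(\|x\|>R)\le CnR^{-\beta},\qquad \Pp(\|x\|>Ra_n)\le CR^{-\beta}\qquad(R\ge1).
\end{equation}

\subsection{Sparse approximation and the shifted singular value limit}
\label{sec:singular}

Fix $0<\varepsilon<1$ and call an entry $X_{ij}$ \emph{large} if
$|X_{ij}|>\varepsilon a_n$. In the matrix $(X_{ij})_{i,j\le n}$, replace all other
entries by zero, and then divide each nonzero row by its length. Denote the result
by $T=T_n^\varepsilon$.

\begin{lemma}[Sparse approximation]\label{lem:sparse}
We have
$\displaystyle\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}
 n^{-1}\,\Ee\|Y_n-T_n^\varepsilon\|_F^2=0$.
\end{lemma}

\begin{proof}
Write $x=x'+x''$, where $x'$ consists of the large entries, and put
$\delta=\varepsilon^{(2-\alpha)/4}>\varepsilon$. If $\max_j|X_j|>\delta a_n$, then
$x'\ne0$ and
\[
 \left\|\frac{x}{\|x\|}-\frac{x'}{\|x'\|}\right\|^2
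 =2\left(1-\frac{\|x'\|}{\|x\|}\right)
 \le\frac{2\|x''\|^2}{\|x\|^2}\le\frac{2\|x''\|^2}{\delta^2a_n^2}.
\]
By \eqref{eq:scale}, the probability of the opposite event tends to
$\exp(-\delta^{-\alpha})$, and on that event the two rows are at distance at most
$2$. By \eqref{eq:scale} and \eqref{eq:karamata},
$\limsup_na_n^{-2}\,\Ee\|x''\|^2\le C\varepsilon^{2-\alpha}=C\delta^4$. So the
$\limsup$ in the statement is at most $4\exp(-\delta^{-\alpha})+C\delta^2$.
\end{proof}

\begin{lemma}[Moments of the sparse matrix]\label{lem:moments}
For each $z\in\C$, the measures $\Ee\nu_{T_n^\varepsilon-zI}$ converge weakly to a
probability measure $\nu_z^\varepsilon$ determined by $\alpha$, $\varepsilon$ and $|z|$.
\end{lemma}

\begin{proof}
Each entry is large with probability $p_n=\Fb(\varepsilon a_n)$, and
$np_n\to\Lambda:=\varepsilon^{-\alpha}>1$.

\smallskip\noindent\emph{One row.}
Condition on $X_{11},\dots,X_{1r}$ being large. The number of further large entries
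in the first row converges in law to a Poisson variable $J$ of mean $\Lambda$. Given
their positions, the moduli of the large entries divided by $\varepsilon a_n$ are
i.i.d., and their tail at $t\ge1$ tends to $t^{-\alpha}$. Hence, for fixed
$k_1,\dots,k_r\ge1$,
\begin{equation}\label{eq:row}
 n^r\,\Ee\prod_{j=1}^r|T_{1j}|^{2k_j}\longrightarrow
 \Lambda^r\,\Ee\prod_{j=1}^r
 \left(\frac{\xi_j^2}{\xi_1^2+\dots+\xi_{r+J}^2}\right)^{k_j}\le\Lambda^r,
\end{equation}
where the $\xi_j$ are independent of each other and of $J$, with
$\Pp(\xi_j>t)=t^{-\alpha}$ for $t\ge1$.

\smallskip\noindent\emph{Words.}
Let $W$ be a product of $\ell\ge1$ factors, each equal to $T$ or $T^*$. Expand
$n^{-1}\Ee\Tr W$ as a sum over closed walks $i_1,\dots,i_\ell,i_1$, and group the
walks according to which of their indices coincide. There are at most $\ell^\ell$
groups. All terms in a group are equal, since the law of $T$ is invariant under
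relabeling of the indices.

To a walk attach the multigraph with vertex set $\{i_1,\dots,i_\ell\}$ and one edge
for each ordered pair $(i,j)$ such that $T_{ij}$ or $\overline{T_{ij}}$ occurs in its
product. Suppose that it has $v$ vertices and $e$ edges. It is connected, so
$e\ge v-1$. Since $|T_{ij}|\le\mathbf 1_{\{X_{ij}\text{ is large}\}}$, the group
contributes at most $n^{v-1}p_n^e$ in modulus, and this tends to zero unless $e=v-1$.

If $e=v-1$, the multigraph is a tree. The walk then crosses each edge $(i,j)$ equally
often in the two directions. It picks up $T_{ij}$ from a factor $T$ when going from
$i$ to $j$, and $\overline{T_{ij}}$ from a factor $T^*$ when going back. Thus $W$ must
be \emph{balanced}, meaning that it has as many factors $T$ as $T^*$, and the product
has the form $\prod|T_{ij}|^{2k_{ij}}$. The group contains $(1+o(1))n^{e+1}$ walks.
By the independence of the rows and \eqref{eq:row}, its contribution converges to a
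number in $[0,\Lambda^e]$ determined by $\alpha$, $\varepsilon$, the word and the group.

Consequently $n^{-1}\Ee\Tr W$ has a limit in $[0,(\ell\Lambda)^\ell]$. For a given
word this limit depends only on $\alpha$ and $\varepsilon$, and it vanishes unless
the word is balanced.

\smallskip\noindent\emph{The shift.}
Expand $\bigl((T-zI)(T^*-\bar zI)\bigr)^k$. A balanced word comes with equally many
factors $z$ and $\bar z$. Therefore
\[
 m_{2k}:=\lim_{n\to\infty}\Ee\int s^{2k}\,\nu_{T-zI}(ds)
 \le\sum_{\ell=0}^{2k}\binom{2k}{\ell}(2k\Lambda)^\ell|z|^{2k-\ell}
 =(2k\Lambda+|z|)^{2k}
\]
exists and depends only on $k$, $\alpha$, $\varepsilon$ and $|z|$. Carleman's condition
holds, so the method of moments applies to the symmetrizations of $\Ee\nu_{T-zI}$,
whose odd moments vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $g\in C_c^1([0,\infty))$. The first inequality in \eqref{eq:perturb} gives
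\[
 \left|\Ee\int g\,d\nu_{Y_n-zI}-\Ee\int g\,d\nu_{T_n^\varepsilon-zI}\right|
 \le\|g'\|_\infty\bigl(n^{-1}\Ee\|Y_n-T_n^\varepsilon\|_F^2\bigr)^{1/2}.
\]
The measures $\Ee\nu_{Y_n-zI}$ are tight by \eqref{eq:second}. By
Lemmas~\ref{lem:sparse} and~\ref{lem:moments}, every limit point $\nu$ satisfies
$\int g\,d\nu=\lim_{\varepsilon\downarrow0}\int g\,d\nu_z^\varepsilon$. So there is just
one limit point, and it depends only on $\alpha$ and $|z|$. Call it
$\nu^{\SN}_{\alpha,z}$.

By the second inequality in \eqref{eq:perturb} and integration by parts, changing one
row of $Y_n$ changes $\int g\,d\nu_{Y_n-zI}$ by at most $\|g'\|_{L^1}/n$. The variance
of this integral is therefore at most $\|g'\|_{L^1}^2/n$, and convergence in
probability follows.
\end{proof}

\subsection{Small balls for projections of a normalized row}\label{sec:balls}

We prove two bounds. The first will exploit the heavy tail and is effective when the
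projection has large rank. The second exploits the density and covers small rank.
Let
\[
 Q(s)=\sup_{w\in\C}\Pp(|X-w|\le s)
\]
be the concentration function of $X$.

\begin{lemma}[A metric form of Odlyzko's bound]\label{lem:distance}
If $V\subset\C^n$ is a subspace of codimension $m$, then for every $t>0$,
\[
 \Pp\bigl(\dist(x,V)\le t\bigr)\le\prod_{k=1}^mQ\bigl(t\sqrt{n/k}\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $\Pi$ be the orthogonal
projection onto $V^\perp$. Since $\sum_j\|\Pi e_j\|^2=m$, some $j$ has
$\|\Pi e_j\|\ge\sqrt{m/n}$. The subspace $V'=V+\C e_j$ has codimension $m-1$. The event
$\{\dist(x,V')\le t\}$ contains $\{\dist(x,V)\le t\}$ and does not depend on $X_j$.
Once the other coordinates are fixed, the inequality
\[
 \dist(x,V)=\Bigl\|X_j\Pi e_j+\sum_{i\ne j}X_i\Pi e_i\Bigr\|\le t
\]
confines $X_j$ to a disk of radius $t/\|\Pi e_j\|$. Hence
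\[
 \Pp\bigl(\dist(x,V)\le t\bigr)
 \le Q\bigl(t\sqrt{n/m}\bigr)\,\Pp\bigl(\dist(x,V')\le t\bigr).\qedhere
\]
\end{proof}

To apply the lemma we need to bound $Q$. A closed disk of radius $s\ge s_0$ either lies
in $\{|w|\le3s\}$, or misses $\{|w|\le s\}$ and so has probability at most $1/2$. In
both cases its probability is at most $1-\Fb(3s)$. Thus $1-Q(s)\ge\Fb(s)/C$ for
$s\ge s_0$. Using \eqref{eq:potter} with $t=a_n$, and $Q(s)\le Q(s_0)<1$ for $s<s_0$, we
find
\begin{equation}\label{eq:Q}
 \frac1{1-Q(s)}\le C+Cn\,(s/a_n)^\beta,\qquad 0<s\le a_n.
\end{equation}

The next lemma is the counterpart of the small ball estimate in
\cite[Section~3.7]{HL}, which is proved there by estimating the sublevel sets of a
nonlinear function of one entry. Here we let three entries move on a sphere. This
freezes the denominator and makes the problem linear.

\begin{lemma}[One direction]\label{lem:direction}
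Assume \eqref{eq:density} and $n\ge3$. For every unit vector $v\in\C^n$, every
$w\in\C$ and every $0<u\le1$,
\[
 \Pp\bigl(|\langle y,v\rangle-w|\le u\bigr)\le Cn\,u^{\beta/7}.
\]
\end{lemma}

\begin{proof}
After permuting the coordinates and multiplying $v$ and $w$ by suitable phases, we may
assume that $v_1$ is real and $v_1\ge n^{-1/2}$. Condition on $X_4,\dots,X_n$, and regard
$\zeta=(X_1,X_2,X_3)$ as a point of $\R^d$, where $d=3$ if $\K=\R$ and $d=6$ if $\K=\C$.
It has a bounded density.

Put $R=u^{-1/7}$. If the event in the statement occurs and $\|x\|\le R$, then
$\bigl|\langle x,v\rangle-w\|x\|\bigr|\le uR$. Taking real parts, we get
\[
 \bigl|a\cdot\zeta-h(\|\zeta\|)\bigr|\le uR,\qquad\|\zeta\|\le R,
\]
where the vector $a\in\R^d$ and the real function $h$ do not depend on $\zeta$, and
$\|a\|\ge v_1$. On each sphere $\|\zeta\|=r$, the first inequality describes a zone of
width at most $2uR\sqrt n$. The zone whose heights lie in an interval
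$I\subset[-r,r]$ has area
\[
 c_d\,r\int_I(r^2-s^2)^{(d-3)/2}\,ds\le c_d\,r^{d-2}|I|,
\]
where $c_d$ depends only on $d$. Integrating over $r\le R$ shows that $\zeta$ lies in a
set of volume at most $C\sqrt n\,R^du$. With \eqref{eq:norm}, the probability in question
is at most $C\sqrt n\,R^6u+CnR^{-\beta}\le Cn\,u^{\beta/7}$.
\end{proof}

Together the two lemmas give a bound in which the dimension appears only through the
relative rank.

\begin{proposition}[Projections of arbitrary rank]\label{prop:projection}
Assume \eqref{eq:density} and $n\ge3$, and put $\kappa=\beta/14$. For every orthogonal
projection $\Pi$ on $\C^n$ of rank $m\ge1$, every $b\in\C^n$ and every $0<u\le1$,
\[
 \Pp\bigl(\|\Pi(y-b)\|\le u\bigr)\le C(n/m)^2u^\kappa.
\]
\end{proposition}

\begin{proof}
Call the probability $p$. We first show that
\begin{equation}\label{eq:largerank}
 p\le\frac Cm+C(n/m)^2u^{\beta/2}.
\end{equation}
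This is trivial if $m=1$ or $4un/m>1$. So assume that $m\ge2$ and that
$s:=2a_n\sqrt{un/m}\le a_n$. As in \cite[Section~3.8]{HL}, we absorb the shift into
the subspace. The space $V=\ker\Pi+\C b$ has codimension $m'\ge m-1\ge m/2$, and
\[
 \|\Pi(y-b)\|\ge\dist(y,V)=\dist(x,V)/\|x\|.
\]
By \eqref{eq:norm} and Lemma~\ref{lem:distance},
\[
 p\le\Pp\bigl(\|x\|>a_n/\sqrt u\bigr)+\Pp\bigl(\dist(x,V)\le a_n\sqrt u\bigr)
  \le Cu^{\beta/2}+Q(s)^{m/4}.
\]
Here we kept only the factors with $k\ge m'/2$; there are at least $m/4$ of them, and
each is at most $Q(s)$. By \eqref{eq:Q},
\[
 Q(s)^{m/4}\le e^{-m(1-Q(s))/4}\le\frac4{m(1-Q(s))}
 \le\frac Cm+C\,\frac nm\left(\frac{un}m\right)^{\beta/2},
\]
which proves \eqref{eq:largerank}.

Lemma~\ref{lem:direction}, applied to a unit vector $v$ in the range of $\Pi$ and to
$w=\langle b,v\rangle$, also gives $p\le Cn\,u^{\beta/7}$. So the term $1/m$ in
\eqref{eq:largerank} may be replaced by $\min\{1/m,\,nu^{\beta/7}\}$. This minimum is at
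most the geometric mean $(n/m)^{1/2}u^{\beta/14}$, and the proposition follows.
\end{proof}

\subsection{Counting the small singular values}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:wegner}]
Let $r_1,\dots,r_n$ be the rows of $Y_n-B$, and let $N$ be the number of its singular
values in $[0,t]$. Put
\[
 H=\sum_{i=1}^nr_ir_i^*,\qquad H_i=H-r_ir_i^*,\qquad \Pi_i=\mathbf 1_{[0,t^2]}(H_i).
\]
The eigenvalues of $H$ are the squared singular values of $Y_n-B$. The spectral
projection $\Pi_i$ is independent of $r_i$, and $\rank\Pi_i\ge N$ because
$0\le H_i\le H$. The Sherman--Morrison formula and the inequality
$(H_i+t^2)^{-1}\ge\Pi_i/(2t^2)$ give
\begin{align*}
 \frac N2\le t^2\Tr(H+t^2)^{-1}
 &=\sum_{i=1}^n\bigl(1-r_i^*(H+t^2)^{-1}r_i\bigr)\\
 &=\sum_{i=1}^n\frac1{1+r_i^*(H_i+t^2)^{-1}r_i}
 \le\sum_{i=1}^n\frac1{1+\|\Pi_ir_i\|^2/(2t^2)}.
\end{align*}
Each term of the last sum is at most $1$, and is at most $2t$ if
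$\|\Pi_ir_i\|>\sqrt t$. For any $\delta>0$, considering the cases $N<\delta n$ and
$N\ge\delta n$ separately, we deduce that
\[
 \frac Nn\le\delta+4t+\frac2n\sum_{i=1}^n
 \mathbf 1\bigl\{\rank\Pi_i\ge\delta n,\ \|\Pi_ir_i\|\le\sqrt t\bigr\}.
\]
Note that $\rank\Pi_i\ge\delta n$ forces $\rank\Pi_i\ge1$, however small $\delta$ is.
We may therefore apply Proposition~\ref{prop:projection} conditionally on $\Pi_i$, and
we get
\[
 \Ee N/n\le\delta+4t+C\delta^{-2}t^{\kappa/2}.
\]
The choice $\delta=t^{\kappa/6}$ proves the theorem with $\gamma=\kappa/6$.
\end{proof}

\subsection{Logarithmic integrability and Hermitization}\label{sec:herm}

What remains is the standard argument of Girko; see \cite[Section~4]{BC}. With
Theorem~\ref{thm:wegner} at hand it is short enough to give in full.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:density} and $n\ge3$. Use Theorem~\ref{thm:wegner} on $[0,1]$, and
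$\log^2s\le s^2$ together with \eqref{eq:second} on $[1,\infty)$. This gives
\begin{equation}\label{eq:logsquare}
 \Ee\int\log^2s\,\nu_{Y_n-zI}(ds)
 \le C\int_0^1|\log t|\,t^{\gamma-1}\,dt+(1+|z|)^2=:M(z).
\end{equation}
For $\delta<1$ we have $|\log s|\le\log^2s/|\log\delta|$ outside $(\delta,\delta^{-1})$.
Part (ii) now follows from Markov's inequality.

By part (i) and the portmanteau theorem,
$\int\log^2s\,\nu^{\SN}_{\alpha,z}(ds)\le M(z)$. Thus $\Phi_\alpha(z)$ is finite for
every $z$, and $|\Phi_\alpha|\le M^{1/2}$. Put
\[
 U_n(z):=U_{\mu_{Y_n}}(z)=\frac1n\log|\det(Y_n-zI)|=\int\log s\,\nu_{Y_n-zI}(ds).
\]
Clipping $\log s$ to the range $[-K,K]$ produces a bounded continuous function on
$[0,\infty)$, with an error of at most $K^{-1}\log^2s$. So part (i) and
\eqref{eq:logsquare} give $\limsup_n\Ee|U_n(z)-\Phi_\alpha(z)|\le2M(z)/K$ for every $K$,
and hence $\Ee|U_n(z)-\Phi_\alpha(z)|\to0$. In particular $\Phi_\alpha=\lim_n\Ee U_n$ is
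measurable, and being locally bounded it is locally integrable. Since
$\Ee|U_n-\Phi_\alpha|\le2M^{1/2}$, dominated convergence gives
\begin{equation}\label{eq:L1}
 \Ee\int_D|U_n(z)-\Phi_\alpha(z)|\,d^2z\longrightarrow0\qquad\text{for every disk }D.
\end{equation}

By \eqref{eq:second}, a subsequence of $\Ee\mu_{Y_n}$ converges weakly to a probability
measure $\mu$ with finite second moment. For $\varphi\in C_c^\infty(\C)$, the function
$w\mapsto\int\varphi(z)\log|z-w|\,d^2z$ is continuous and grows at most logarithmically.
By \eqref{eq:second} again, its integrals converge along the subsequence. By Fubini's
theorem, this says that $\int\varphi\,\Ee U_n\,d^2z\to\int\varphi\,U_\mu\,d^2z$. Comparing
with \eqref{eq:L1}, we see that $\Phi_\alpha=U_\mu$ almost everywhere. Hence
$\mu=\frac1{2\pi}\Delta\Phi_\alpha$, so $\mu$ depends only on $\alpha$. Call it
$\mu^{\SN}_\alpha$.

Finally, \eqref{eq:L1} shows that along the whole sequence, for every
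$\varphi\in C_c^\infty(\C)$,
\[
 \int\varphi\,d\mu_{Y_n}=\frac1{2\pi}\int U_n\,\Delta\varphi\,d^2z
 \longrightarrow\frac1{2\pi}\int\Phi_\alpha\,\Delta\varphi\,d^2z
 =\int\varphi\,d\mu^{\SN}_\alpha
\]
in $L^1(\Pp)$. As $\mu^{\SN}_\alpha$ is a probability measure, this implies weak
convergence in probability, and part (iii) is proved.
\end{proof}

\end{document}
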